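\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{The annealed parabolic Anderson model on an arbitrary graph,\\
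with a third term on the regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the parabolic Anderson model with an i.i.d.\ potential in the double-exponential class. Den Hollander and Wang found two terms in the large-time expansion of the average total mass on the regular tree of degree at least $5$. We prove this expansion on \emph{every connected locally finite graph}, and for all moments. On the regular tree of degree $d+1\geq3$, with an exactly double-exponential potential, we show that the next term equals $\exp[(\frac12\log d+o(1))\log t/\log\log t]$. We also show that the variational problem on this tree has a unique minimiser modulo automorphisms, that the minimiser is radial and decays superexponentially, and that the minimum is analytic in the parameter. This answers the four questions left open by den Hollander and Wang. Finally, on a Galton-Watson tree the regular tree of minimal degree is optimal for all values of the parameter.
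\end{abstract}

\tableofcontents

\section{Introduction and main results}

Section~\ref{s:back} recalls earlier work and Section~\ref{s:def} sets up the model. The theorems are stated in Section~\ref{s:thms} and discussed in Section~\ref{s:disc}.

\subsection{Background and motivation}\label{s:back}

The \emph{parabolic Anderson model} (PAM) is the heat equation $\partial_tu=\Delta u+\xi u$ with a random potential $\xi$; see \cite{K16} for an overview. Among i.i.d.\ potentials, the \emph{double-exponential} law
\begin{equation}\label{DE}
\mathrm P(\xi(x)>u)=\exp(-\ee^{u/\varrho}),\qquad u\in\R,
\end{equation}
with $\varrho\in(0,\infty)$, is the one for which the mass gathers on islands of bounded size with a non-trivial profile. The following is known about the growth of the total mass.
\begin{itemize}
\item[(I)] \emph{Lattices.} G\"artner and Molchanov \cite{GM98} found two terms in the expansion of the moments. The second is a variational formula, analysed further in \cite{GdH99}.
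\item[(II)] \emph{Trees, quenched.} The almost sure expansion on Galton-Watson trees was derived in \cite{dHKdS,dHW22}.
\item[(III)] \emph{Trees, annealed.} Den Hollander and Wang \cite{dHW24} found two terms for the first moment on the regular tree of degree $d+1$ with $d\geq4$. See also \cite[Part I]{W24}, where periodic Galton-Watson trees are considered as well.
\end{itemize}
A related result for Gaussian potentials on hyperbolic space is in \cite{GX}.

The upper bounds in (I) and (III) fold the graph onto a finite piece, which requires symmetry and control of the boundary of that piece. The restriction $d\geq4$ comes from this boundary. Here we do not fold the graph. We let the random walk itself mark the few vertices where it spends much time, and we treat the periods between these marks by a spectral bound in which the geometry plays no role.

\subsection{The PAM on a graph}\label{s:def}

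\subsubsection{Notations and definitions}

Let $G=(V,E)$ be a simple, connected, locally finite graph with root $\cO$. Put
\[
\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)],\qquad \cE(f)=\sum_{\{x,y\}\in E}[f(x)-f(y)]^2 .
\]
For finite $\Lambda\subset V$, $\Delta_\Lambda$ is $\Delta$ with zero boundary condition outside $\Lambda$. Let $X$ be the random walk with generator $\Delta$, $\zeta$ its explosion time (infinite if the degrees are bounded), $\ell_t(x)$ its local times, and $L_t=\ell_t/t$. Define
\[
U_x(t)=\EE_x\big(\ee^{\int_0^t\xi(X_s)\dd s};\,t<\zeta\big),\qquad U(t)=U_\cO(t).
\]
Then $U(t)=\sum_xu(x,t)$ is the total mass of the minimal non-negative solution of the PAM with $u(\cdot,0)=\delta_\cO$. We write $\langle\cdot\rangle$ for the expectation over $\xi$.

\subsubsection{Assumption on the potential}

The potential is i.i.d.\ and real-valued. Put $H(u)=\log\langle\ee^{u\xi(\cO)}\rangle$ and $h(u)=H(u)/u$. Since $H$ is convex and $H(0)=0$, $h$ is non-decreasing.

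\begin{assumption}{\bf [Double-exponential class]}\label{ass}
{\rm $H$ is finite on $[0,\infty)$, and there is a $\varrho\in(0,\infty)$ such that $\lim_{t\to\infty}[h(ct)-h(t)]=\varrho\log c$ for all $c\in(0,1)$.}
\end{assumption}

\noindent
This is the scaling assumption of \cite{GM98}. It follows from the assumption $uH''(u)\to\varrho$ of \cite{dHW24}, which gives $uh'(u)\to\varrho$. Under \eqref{DE}, $H(u)=\log\Gamma(1+\varrho u)$.

\subsubsection{Variational formula}

For $p$ in the set $\cP(V)$ of probability measures on $V$, put $I(p)=\cE(\sqrt p)$ and $J(p)=-\sum_xp(x)\log p(x)$. Define
\begin{equation}\label{chi}
\chi_G(\varrho)=\inf_{p\in\cP(V)}[I(p)+\varrho J(p)]\in[0,\deg(\cO)].
\end{equation}
We abbreviate this to $\chi$ when $G$ and $\varrho$ are fixed. Let $\cP_0(V)$ consist of the finitely supported $p$. If $I(p),J(p)<\infty$, then the normalisations $p_\eta$ of $(\sqrt p-\eta)_+^2$ lie in $\cP_0(V)$, and by dominated convergence
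\begin{equation}\label{approx}
p_\eta\to p\text{ pointwise},\qquad I(p_\eta)\to I(p),\qquad J(p_\eta)\to J(p),\qquad\eta\downarrow0 .
\end{equation}
So the infimum in \eqref{chi} may be taken over $\cP_0(V)$.

\subsection{Annealed total mass for large times and the variational formula}\label{s:thms}

\begin{theorem}{\bf [Growth rate on an arbitrary graph]}\label{t:main}
Let $G$ be connected and locally finite, and let $k\in[1,\infty)$. Subject to Assumption~{\rm\ref{ass}},
\begin{equation}\label{main}
\log\langle U(t)^k\rangle=H(kt)-kt\,\chi_G(\varrho)+o(t),\qquad t\to\infty .
\end{equation}
\end{theorem}

Let $\cT_d$ be the regular tree of degree $d+1$. On this tree we can determine the size of the remainder.

\begin{theorem}{\bf [Third term on the regular tree]}\label{t:third}
Let $G=\cT_d$ with $d\geq2$, let $k\in[1,\infty)$, and assume \eqref{DE}. Then, as $t\to\infty$,
\[
\log\langle U(t)^k\rangle=kt\big[\varrho\log(\varrho kt)-\varrho-\chi_{\cT_d}(\varrho)\big]
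+\exp\Big[\big(\tfrac12\log d+o(1)\big)\frac{\log t}{\log\log t}\Big].
\]
\end{theorem}

\begin{theorem}{\bf [Solution of the variational problem]}\label{t:var}
Let $G=\cT_d$ with $d\geq2$.\\
(a) For every $\varrho\in(0,\infty)$ there is a strictly decreasing sequence $(\bar p_r)_{r\geq0}$ such that the minimisers of \eqref{chi} are exactly the measures $x\mapsto\bar p_{\dist(x,x_0)}$, $x_0\in V$.\\
(b) $\log\bar p_r\sim-2r\log r$ as $r\to\infty$.\\
(c) $\varrho\mapsto\chi_{\cT_d}(\varrho)$ is real-analytic on $(0,\infty)$.
\end{theorem}

\begin{theorem}{\bf [The minimal tree is optimal]}\label{t:GW}
Let $d\geq1$ and $\varrho\in(0,\infty)$.\\
(a) Every locally finite tree $T$ with all degrees at least $d+1$ satisfies $\chi_T(\varrho)\geq\chi_{\cT_d}(\varrho)$.\\
(b) Let $\GW$ be a Galton-Watson tree whose offspring law has smallest value $d$, except that the root has at least $d+1$ children. Then $\chi_\GW(\varrho)=\chi_{\cT_d}(\varrho)$ almost surely. Subject to Assumption~{\rm\ref{ass}}, \eqref{main} holds with this constant for almost every tree, and also when $\langle U(t)^k\rangle$ is averaged over the tree.
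\end{theorem}

\noindent
Theorem~\ref{t:main} is proved in Sections~\ref{s:lb}--\ref{s:ub} and Theorem~\ref{t:third} in Section~\ref{s:third}. Theorem~\ref{t:GW} is proved in Appendix~\ref{appA} and Theorem~\ref{t:var} in Appendix~\ref{appB}.

\subsection{Discussion}\label{s:disc}

{\bf 1.} The main theorem of \cite{dHW24} is the case $G=\cT_d$, $d\geq4$, $k=1$ of Theorem~\ref{t:main}. There $H(t)/t$ is replaced by $\varrho\log(\varrho t)-\varrho$. That is accurate up to $o(1)$ under \eqref{DE}, but in general $H$ must be kept, as one sees by adding a constant to $\xi$. Theorem~\ref{t:main} needs no symmetry, no bound on the degrees and no bound on the volume growth.

\step{2} Theorem~\ref{t:third} lowers the remainder from $o(t)$ to $t^{o(1)}$, with matching bounds for its logarithm. On this scale the third term counts the vertices at which the optimal strategy has local time at least $1$.

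\step{3} In \cite[Section 1.4]{dHW24} it is asked whether the minimiser is (1) unique, (2) superexponentially decaying and (3) radial, and whether (4) $\chi_{\cT_d}$ is analytic. Negative answers were expected for (3) and (4). By Theorem~\ref{t:var} all four answers are positive. Our proof uses $d\geq2$ and does not settle uniqueness on $\Z$, which was obtained for large $\varrho$ in \cite{GdH99}.

We also note that $\lim_{\varrho\downarrow0}\chi_{\cT_d}(\varrho)=\inf_{\cP_0(V)}I=(\sqrt d-1)^2$, because the adjacency operator of $\cT_d$ has norm $2\sqrt d$ \cite{Ke59}. This corrects the value $d-1$ given in the arXiv version of \cite{dHW24}.

\step{4} Theorem~\ref{t:GW}(a) was proved in \cite{dHKdS} for bounded degrees and $\varrho\geq1/\log(d+2)$. Small $\varrho$ and the annealed setting are listed there as open problems. Part (a) identifies the constant in the quenched expansion of \cite{dHKdS} for all $\varrho$. Part (b) needs no moment condition on the offspring law.

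\step{5} The lower bound in Section~\ref{s:lb} is a standard spectral argument. Cutting the path at visits to exceptional vertices, as we do in Section~\ref{s:ub}, is in the spirit of the path expansions in \cite{BKS,dHKdS}, although here the vertices are selected by the walk and not by the potential. The rearrangement in Appendix~\ref{appA} is the spiral rearrangement of Pruss \cite{P98}, who proved Proposition~\ref{p:rearr} for regular trees. See \cite{S22} for a proof by level sets, and \cite{BL07} for Faber-Krahn inequalities on trees with a given minimal degree.

\section{Proof of the main theorem: lower bound}\label{s:lb}

\begin{lemma}{\bf [Test measure]}\label{l:test}
For $p\in\cP_0(V)$, $k\geq1$ and $t>0$,
\[
\max_{x\colon p(x)>0}\log\langle U_x(t)^k\rangle\geq\sum_yH(ktp(y))-ktI(p).
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the support of $p$, and $f=\sqrt p$. The matrix $M=\ee^{t(\Delta_\Lambda+\xi)}$ is symmetric and has non-negative entries, and its row $x$ has sum at most $U_x(t)$. By $f(x)f(y)\leq\frac12[p(x)+p(y)]$ and Jensen's inequality for the spectral measure of $f$,
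\[
\sum_xp(x)U_x(t)\geq(f,Mf)\geq\exp\Big[t\sum_yp(y)\xi(y)-tI(p)\Big].
\]
Take $L^k$-norms with respect to $\xi$ and use Minkowski's inequality.
\end{proof}

The Markov property gives $U(t+1)\geq u(x,1)U_x(t)$. Both factors are non-decreasing in $\xi$, so Harris' inequality gives $\langle U(t+1)^k\rangle\geq\langle u(x,1)^k\rangle\langle U_x(t)^k\rangle$. Here $\langle u(x,1)^k\rangle>0$ because $G$ is connected. Hence, for fixed $p\in\cP_0(V)$, Lemma~\ref{l:test} and Assumption~\ref{ass} yield
\[
\log\langle U(t+1)^k\rangle\geq H(kt)-kt[I(p)+\varrho J(p)]+o(t).
\]
Assumption~\ref{ass} implies $h(s)=O(\log s)$. By convexity, $H(s+k)-H(s)\leq k[H(2s)-H(s)]/s=O(\log s)$. Optimising over $p$, we get the lower bound in \eqref{main}.

\section{Proof of the main theorem: upper bound}\label{s:ub}

Section~\ref{ss:mark} bounds an exponential functional of the local times by a truncated variational formula. Section~\ref{ss:trunc} estimates the error made by the truncation, and Section~\ref{ss:concl} concludes.

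\subsection{Marking and upper variational formula}\label{ss:mark}

For $\eps\in(0,1)$ define
\[
F_\eps(c)=\begin{cases}c(1+\log\eps),&0\leq c\leq\eps,\\ c\log c+\eps,&c>\eps.\end{cases}
\]
This function is convex and $C^1$, with $F_\eps'(c)=1+\log(c\vee\eps)$. It satisfies
\begin{align}
&F_\eps(c)\geq c(1+\log a)-(a-\eps),\qquad a\geq\eps,\label{tangent}\\
&0\leq F_\eps(c)-c\log c\leq2\sqrt\eps\,(\sqrt c\wedge\sqrt\eps).\label{Ferr}
\end{align}
The right-hand side of \eqref{tangent} is the tangent at $a$, and \eqref{Ferr} follows from $\log y\leq y-1$ with $y=\sqrt{\eps/c}$. Put
\[
\chi^\eps=\inf_{p\in\cP_0(V)}\Big[I(p)-\varrho\sum_xF_\eps(p(x))\Big]\leq\chi,
\]
and, with $F^-_\eps(c)=F_\eps(c)-\frac\eps21_{\{c>\eps\}}$,
\[
Z^\eps_t=\EE_\cO\Big(\exp\Big[\varrho t\sum_xF^-_\eps(L_t(x))\Big];\,t<\zeta\Big).
\]

\begin{lemma}{\bf [Finitely supported potentials]}\label{l:FK}
Let $W\geq0$ have finite support, and let $\lambda\geq0$ be such that $\sum_xp(x)W(x)-I(p)\leq\lambda$ for all $p\in\cP_0(V)$. Then, for all $x$ and $s$,
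\[
\EE_x\big(\ee^{\int_0^sW(X_r)\dd r};\,s<\zeta\big)\leq(1+s\|W\|_2)\,\ee^{\lambda s}.
\]
\end{lemma}

\begin{proof}
For finite $\Lambda\ni x$ the largest eigenvalue of $\Delta_\Lambda+W$ is at most $\lambda$. Write
\[
\ee^{\int_0^sW(X_r)\dd r}=1+\int_0^sW(X_r)\,\ee^{\int_0^rW(X_v)\dd v}\,\dd r .
\]
The expectation restricted to paths that stay in $\Lambda$ is therefore at most
$1+\int_0^s(\ee^{r(\Delta_\Lambda+W)}W)(x)\,\dd r\leq1+s\|W\|_2\,\ee^{\lambda s}$. Let $\Lambda\uparrow V$.
\end{proof}

\begin{proposition}{\bf [Bound on the key expectation]}\label{p:key}
There is a $t_0$, depending only on $\varrho$, such that $Z_t^\eps\leq\ee^{1-t\chi^\eps}$ whenever $t\geq t_0$ and $t^{-1}\log^2t\leq\eps\leq\ee^{-1-\chi/\varrho}$.
\end{proposition}

\begin{proof}
Put $\theta=\eps t\geq1$ and $b=\varrho(1+\log\eps)$, and note that $b\leq-\chi\leq-\chi^\eps$. Call $x$ \emph{heavy} if $\ell_t(x)>\theta$. There are at most $t$ heavy vertices.

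\step{1} For integers $n\in(\theta,t+1]$, put $w(n)=\varrho\log(n/\theta)\in(0,\varrho\log(t+1)]$. A vertex $x$ that is not heavy contributes $b\ell_t(x)$ to the exponent in $Z_t^\eps$. A heavy vertex with $\lceil\ell_t(x)\rceil=n$ contributes at most
\[
[b+w(n)]\,\ell_t(x)-\varrho(n-\theta)+\varrho-\tfrac12\varrho\theta .
\]
For heavy $x$, the set of $s\leq t$ with $X_s=x$ and $\ell_s(x)\leq1$ has Lebesgue measure $1$. For such $s$ we have $\ell_t(x)\leq1+\int_s^t1_{\{X_r=x\}}\dd r$. Choose one such time for each heavy vertex, order these times, and integrate over the choices, which have total measure $1$. With $\gamma=[\ee(t+1)]^\varrho\ee^{-\varrho\theta/2}$ this gives
\begin{equation}\label{marks}
Z_t^\eps\leq\ee^{bt}\sum_{0\leq K\leq t}\gamma^K\sum_{n_1,\dots,n_K}\ee^{-\varrho\sum_j(n_j-\theta)}
\int_{0<s_1<\dots<s_K<t}Y(n,s)\,\dd s,
\end{equation}
where
\[
Y(n,s)=\EE_\cO\Big(\exp\Big[\sum_{j=1}^Kw(n_j)\int_{s_j}^t1_{\{X_r=X_{s_j}\}}\dd r\Big];\ X_{s_1},\dots,X_{s_K}\text{ distinct},\ t<\zeta\Big).
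\]

\step{2} Fix $n$ and $s$, and put $s_{K+1}=t$. During $[s_j,s_{j+1}]$ the walk sees the potential $W=\sum_{i\leq j}w(n_i)\delta_{x_i}$, where the distinct vertices $x_i=X_{s_i}$ are known at time $s_j$. Apply \eqref{tangent} with $a=n_i/t$ at $x_i$ and $a=\eps$ elsewhere. For all $p\in\cP_0(V)$ we get
\[
\sum_xp(x)W(x)-I(p)\leq\lambda:=-b-\chi^\eps+\frac\varrho t\sum_{i=1}^K(n_i-\theta).
\]
The number $\lambda$ is non-negative and does not depend on the $x_i$. Moreover, $1+t\|W\|_2\leq1+\varrho t^{3/2}\log(t+1)\leq t^2$ for large $t$. The Markov property at $s_K,\dots,s_1$ and Lemma~\ref{l:FK} give $Y(n,s)\leq t^{2K}\ee^{\lambda t}$.

\step{3} Insert this into \eqref{marks}. The terms with $b$ and with $n_j-\theta$ cancel. There are at most $(t+1)^K$ choices for $n$, and the simplex has volume $t^K/K!$. Hence
\[
Z_t^\eps\leq\ee^{-t\chi^\eps}\exp[\gamma(t+1)t^3].
\]
Since $\theta\geq\log^2t$, we have $\gamma(t+1)t^3\leq1$ for large $t$.
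\end{proof}

\subsection{Limit of the upper variational formula}\label{ss:trunc}

\begin{proposition}{\bf [Truncation error]}\label{p:trunc}
(a) There are $C,\eps_0>0$, depending only on $\varrho$ and $\chi$, such that $\chi-\chi^\eps\leq C\sqrt\eps$ for $\eps\leq\eps_0$.\\
(b) If all degrees are at most $d+1$, with $d\geq2$, then, with $\mathcal L=\log(1/\eps)$,
\[
\chi-\chi^\eps\leq\eps\exp\big[(\tfrac12\log d+o(1))\,\mathcal L/\log\mathcal L\big],\qquad\eps\downarrow0 .
\]
\end{proposition}

\begin{proof}
Choose a finite $\Lambda$ such that the minimum of $\cE(f)-\varrho\sum_xF_\eps(f(x)^2)$ over the unit sphere of $\ell^2(\Lambda)$ is at most $\chi^\eps+\eps$. Let $f\geq0$ attain this minimum. By \eqref{Ferr},
\begin{equation}\label{gap}
\chi-\chi^\eps\leq\eps+2\varrho\sqrt\eps\sum_x(f(x)\wedge\sqrt\eps).
\end{equation}
On $\Lambda$ we have the Lagrange equation $-\Delta f-\varrho F_\eps'(f^2)f=\mu f$. Multiplying by $f$, summing, and using $cF'_\eps(c)\geq F_\eps(c)$, we get $\mu\leq\chi+1$. With $M=\chi+1+\varrho$ it follows that
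\begin{equation}\label{sub}
\psi(f)f\leq\Delta f\ \text{ on }\Lambda,\qquad\psi(s)=\varrho\log\frac1{s^2\vee\eps}-M .
\end{equation}

(a) Define $\eta$ by $\varrho\log\eta^{-2}=M+1$, and let $\eps\leq\eta^2$. Then $\psi\geq1$ on $[0,\eta]$ and $\psi\geq-M$ on $[0,1]$. Since $\sum_\Lambda\Delta f\leq0$, summing \eqref{sub} gives
\[
\sum_{f\leq\eta}f\leq M\sum_{f>\eta}f\leq M/\eta .
\]
So $\|f\|_1\leq(M+1)/\eta$, and \eqref{gap} gives the claim.

(b) Put $D=d+1$, define $\eta$ by $\varrho\log\eta^{-2}=M+2D^2$, and let $\eps\leq\eta^2$. The set $A=\{f>\eta\}$ has at most $\eta^{-2}$ elements. It is non-empty, by \eqref{sub} at a maximum of $f$. Let $m_r=\max\{f(x)\colon\dist(x,A)\geq r\}$, with $\max\emptyset=0$. By \eqref{sub},
\[
\psi(m_r)\,m_r\leq Dm_{r-1},\qquad r\geq1.
\]
In particular, $m_r\leq m_{r-1}/(2D)$ and $m_r^2\leq\ee^{-r}$. For $r\geq\mathcal L/\log^2\mathcal L$ we therefore have $\psi(m_r)\geq\mathcal L^{1-o(1)}$, uniformly in $r$. Consequently, $m_R\leq\sqrt\eps$ for some $R=(\frac12+o(1))\mathcal L/\log\mathcal L$. At most $2\eta^{-2}d^r$ vertices lie at distance $r$ from $A$, so the sum in \eqref{gap} is at most
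\[
2\eta^{-2}\sqrt\eps\sum_{r\geq0}d^r(2D)^{-(r-R)_+}=O(\sqrt\eps\,d^R).\qedhere
\]
\end{proof}

\subsection{Conclusion}\label{ss:concl}

Minkowski's integral inequality and the independence of the potential give
\begin{equation}\label{Mink}
\langle U(t)^k\rangle^{1/k}\leq\EE_\cO\Big(\exp\Big[\sum_x\ell_t(x)\,h(k\ell_t(x))\Big];\,t<\zeta\Big),
\end{equation}
where the sum runs over the visited vertices. Fix a small $\eps$. Since $h$ is monotone, Assumption~\ref{ass} gives $h(kct)\leq h(kt)+\varrho\log(c\vee\eps)+o(1)$, uniformly in $c\in(0,1]$. Also $c\log(c\vee\eps)\leq F^-_\eps(c)$. So \eqref{Mink} is at most $\ee^{th(kt)+o(t)}Z_t^\eps$, and Propositions~\ref{p:key} and~\ref{p:trunc}(a) yield
\begin{equation}\label{ub}
\log\langle U(t)^k\rangle\leq H(kt)-kt(\chi-C\sqrt\eps)+o(t).
\end{equation}
Letting $\eps\downarrow0$ completes the proof of Theorem~\ref{t:main}. Note that the bound \eqref{ub}, including its error term, depends on $G$ only through $\chi$.

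\section{The third term on the regular tree}\label{s:third}

We prove Theorem~\ref{t:third}. Write $\log\Gamma(1+y)=y\log y-y+\vartheta(y)$. The function $\vartheta$ is continuous on $[0,\infty)$. It is non-negative because $\Gamma(1+y)\geq\int_y^\infty s^y\ee^{-s}\dd s\geq y^y\ee^{-y}$. By Stirling's formula, $\vartheta(y)\geq\frac12$ for $y\geq1$, and $\vartheta(y)=O(\log y)$ as $y\to\infty$. Put $\kappa_t=\varrho\log(\varrho kt)-\varrho$.

\step{1} \emph{Lower bound.} All $U_x(t)$ have the same law, so Lemma~\ref{l:test} gives
\[
\log\langle U(t)^k\rangle\geq kt[\kappa_t-I(p)-\varrho J(p)]+\sum_x\vartheta(\varrho ktp(x)),\qquad p\in\cP_0(V).
\]
By \eqref{approx} and Fatou's lemma, this extends to a minimiser $\bar p$ of \eqref{chi}. Thus
\[
\log\langle U(t)^k\rangle-kt(\kappa_t-\chi)\geq\tfrac12\,\#\{x\colon\varrho kt\,\bar p(x)\geq1\}.
\]
By Theorem~\ref{t:var}(a,b), this set is a ball of radius $(\frac12+o(1))\log t/\log\log t$.

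\step{2} \emph{Upper bound.} Take $\theta=\log^2t$ and $\eps=\theta/t$, with $t$ large. For $0<\ell\leq\theta$,
\[
h(k\ell)\leq h(k\theta)=\kappa_t+\varrho\log\eps+\frac{\vartheta(\varrho k\theta)}{k\theta}\leq\kappa_t+\varrho(1+\log\eps).
\]
For $\theta<\ell\leq t$,
\[
\ell h(k\ell)=\ell\kappa_t+\varrho\ell\log(\ell/t)+\tfrac1k\vartheta(\varrho k\ell),\qquad\tfrac1k\vartheta(\varrho k\ell)\leq\tfrac12\varrho\theta .
\]
In both cases $\ell h(k\ell)\leq\ell\kappa_t+\varrho tF_\eps^-(\ell/t)$. By \eqref{Mink} and Proposition~\ref{p:key},
\[
\log\langle U(t)^k\rangle-kt(\kappa_t-\chi)\leq k+kt(\chi-\chi^\eps).
\]
Proposition~\ref{p:trunc}(b) finishes the proof, since $\mathcal L\sim\log t$ and $\eps t=\log^2t$. \qed

\appendix

\section{Rearrangement and Galton-Watson trees}\label{appA}

Label the vertices of $\cT_d$ by $\N$ in breadth-first order: the children of $1$ are $2,\dots,d+2$, and the children of $n\geq2$ are $dn-d+3,\dots,dn+2$. For a probability measure $p$ on a countable set, let $p^*(1)\geq p^*(2)\geq\dots$ list its positive values, followed by zeros if there are finitely many. We view $p^*$ as a measure on $\cT_d$.

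\begin{proposition}{\bf [Rearrangement]}\label{p:rearr}
If $p$ is a probability measure on a locally finite tree with all degrees at least $d+1$, then $J(p^*)=J(p)$ and $I(p^*)\leq I(p)$.
\end{proposition}

\begin{proof}
The claim for $J$ is clear. For finite sets $A\subset B$, let $\partial(A,B)$ be the number of edges from $A$ to the complement of $B$. With $f=\sqrt p$,
\begin{equation}\label{layer}
I(p)=2\iint_{0<s<s'}\partial(\{f>s'\},\{f>s\})\,\dd s\,\dd s' .
\end{equation}
Let $A\neq\emptyset$. At most $|A|-1$ edges lie inside $A$, and at most $|B|-1$ lie inside $B$. Counting the degrees in $A$, we find
\[
\partial(A,B)\geq(d+1)|A|-(|A|-1)-(|B|-1)=d|A|+2-|B| .
\]
In $\cT_d$, the edges leaving $\{1,\dots,m\}$ end in $m+1,\dots,dm+2$, one in each. Hence $\partial(\{1,\dots,m\},\{1,\dots,n\})=(dm+2-n)_+$. So the integrand in \eqref{layer} does not increase when $p$ is replaced by $p^*$.
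\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:GW}]
Part (a) is immediate. For (b), fix $R$ and consider the left-most vertices in generations $j(2R+1)$, $j\in\N$. For each of them, independently and with the same positive probability, the vertex and its descendants up to depth $2R$ all have exactly $d$ children. So $\GW$ almost surely contains, for every $R$, a ball of radius $R$ in which all vertices have degree $d+1$. By \eqref{approx}, $\chi_\GW\leq\chi_{\cT_d}$, and (a) gives equality.

The almost sure expansion now follows from Theorem~\ref{t:main}. After averaging over the tree, the lower bound persists by Fatou's lemma. The upper bound persists because \eqref{ub} depends on the tree only through $\chi$.
\end{proof}

\section{Analysis of the variational problem on the regular tree}\label{appB}

We prove Theorem~\ref{t:var}. Throughout, $G=\cT_d$ with $d\geq2$, labelled as in Appendix~\ref{appA}, and $A$ is its adjacency operator. In Appendices~\ref{ss:EL}--\ref{ss:red} we show that a minimiser is generated by a one-dimensional map, starting from the two ends of an edge. Appendix~\ref{ss:contr} proves a contraction property of this map, from which radial symmetry is deduced in Appendix~\ref{ss:rad}. Appendices~\ref{ss:uniq}--\ref{ss:an} treat uniqueness and analyticity.

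\subsection{Existence, first and second variation}\label{ss:EL}

Call $p$ \emph{ordered} if $p=p^*$. Then $p(n)\leq1/n$, and so $\sum_{n>N}p(n)\leq J(p)/\log N$. Hence ordered measures with bounded entropy form a tight family. By Proposition~\ref{p:rearr} and Fatou's lemma, an ordered minimiser exists. Since $\chi$ is concave in $\varrho$, it is continuous, and the same argument shows:
\begin{equation}\label{compact}
\begin{gathered}
\text{if $\varrho_j\to\varrho$, then ordered minimisers at $\varrho_j$ have a subsequence}\\
\text{converging pointwise to an ordered minimiser at $\varrho$.}
\end{gathered}
\end{equation}

Fix an ordered minimiser $p$. The functional
\[
f\mapsto\cE(f)-\varrho\sum_xf(x)^2\log f(x)^2-\chi\|f\|_2^2+\varrho\|f\|_2^2\log\|f\|_2^2
\]
is non-negative, and vanishes at $f=\sqrt p$. If $p$ vanished at a neighbour $x$ of its support, then adding a small multiple of $\delta_x$ to $\sqrt p$ would make the functional negative. So $p>0$. Put
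\[
g=\ee^{-(d+1-\chi)/(2\varrho)}\sqrt p,\qquad\Phi(s)=-2\varrho s\log s .
\]
The first variation and the normalisation of $p$ give
\begin{equation}\label{EL}
Ag=\Phi(g),\qquad\chi=d+1+\varrho\log\|g\|_2^2 .
\end{equation}
Let $\cD=\{w\colon\sum_x(1+|\log g(x)|)w(x)^2<\infty\}$, which contains $g$, and put
\[
Q(w)=\sum_x\Phi'(g(x))\,w(x)^2-(w,Aw).
\]
The second variation gives $Q(w)+2\varrho(\sqrt p,w)^2\geq0$ for finitely supported $w$, and by density for all $w\in\cD$. In particular,
\begin{equation}\label{second}
Q(w)\geq0\qquad\text{for all }w\in\cD\text{ with }w\perp g .
\end{equation}

\subsection{Reduction to a one-dimensional map}\label{ss:red}

For $n\geq2$, let $T_n$ consist of $n$ and its descendants. We identify the trees $T_n$ with each other by their order-preserving isomorphisms. Since $g$ is ordered, $g|_{T_m}\geq g|_{T_n}$ when $m\leq n$. It follows that
\begin{equation}\label{stable}
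Q(w)\geq0\qquad\text{for all }w\in\cD\text{ supported in }T_3 .
\end{equation}
Indeed, otherwise $Q(w)<0$ for some $w$ with finite support in $T_3$. Its copy on $T_2$ also has $Q<0$, because $\Phi'$ is decreasing. No edge joins $T_2$ to $T_3$, so a linear combination of the two functions would violate \eqref{second}.

Put $a=g(1)$ and $b=g(2)$.

\begin{lemma}{\bf [Parent-to-child map]}\label{l:sigma}
There is a continuous, convex, strictly increasing map $\sigma\colon[0,a]\to[0,a)$ with $\sigma(0)=0$ such that $g(n)=\sigma(g(\mathrm{parent\ of\ }n))$ for all $n\geq3$. It is $C^1$ on $(0,a)$, with $\sigma'(\tau)\to0$ as $\tau\downarrow0$. The function $\Psi=\Phi-d\sigma$ satisfies $\Psi(\sigma(\tau))=\tau$.
\end{lemma}

\begin{proof}
Let $A_3$ be the adjacency operator of $T_3$. For $\tau\in[0,a]$, call a function $\phi$ on $T_3$ a \emph{$\tau$-solution} if $0\leq\phi\leq g$ and $\Phi(\phi)=A_3\phi+\tau\delta_3$.

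\step{1} By \eqref{stable}, $\Phi'(g(3))=Q(\delta_3)\geq0$, so $g\leq1/\ee$ on $T_3$. The restriction of $\Phi$ to $[0,1/\ee]$ has a convex increasing inverse. The iteration
\begin{equation}\label{iter}
\phi_0=0,\qquad\phi_{j+1}=\Phi^{-1}(A_3\phi_j+\tau\delta_3)
\end{equation}
stays below $g$ and increases to the smallest $\tau$-solution $\phi^\tau$. Each iterate depends only on the depth, and is continuous, convex and non-decreasing in $\tau$.

There is no other $\tau$-solution. For if $\phi$ is one, then $w=\phi-\phi^\tau\geq0$ lies in $\cD$. By strict concavity of $\Phi$, wherever $w>0$ we have
\[
A_3w=\Phi(\phi)-\Phi(\phi^\tau)>\Phi'(\phi)w\geq\Phi'(g)w .
\]
Thus $Q(w)<0$ unless $w=0$, and \eqref{stable} applies.

\step{2} Put $\sigma(\tau)=\phi^\tau(3)$. This function is convex, non-decreasing and lower semi-continuous, with $\sigma(0)=0$, and hence continuous. For $n\geq3$, $g|_{T_n}$ is a $\tau$-solution with $\tau$ the value of $g$ at the parent of $n$. This gives the formula for $g(n)$. It also gives $\sigma(a)<a$, since otherwise $g\equiv a$ on $T_3$.

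Likewise, $\phi^\tau$ restricted to the subtree of a child of $3$ is a $\sigma(\tau)$-solution. The equation at vertex $3$ therefore reads $\Phi(\sigma(\tau))=\tau+d\sigma(\sigma(\tau))$. So $\Psi\circ\sigma=\mathrm{id}$, and $\sigma$ is strictly increasing.

\step{3} By convexity, $\sigma(\tau)\leq\tau\sigma(a)/a$, so the iterates $\sigma^r(\tau)$ tend to $0$. From $\Phi(\sigma(\tau))\leq(d+1)\tau$ we get $\sigma(\tau)/\tau\to0$ as $\tau\downarrow0$. By convexity, the one-sided derivatives $\sigma'_\pm$ then tend to $0$ too. For $\tau\in(0,a)$ we have $1/\sigma'_\pm(\tau)=\Phi'(\sigma(\tau))-d\sigma'_\pm(\sigma(\tau))$. Hence the jump $j=\sigma'_+-\sigma'_-$ satisfies
\[
j(\tau)=d\,\sigma_+'(\tau)\,\sigma'_-(\tau)\,j(\sigma(\tau)).
\]
Iterating gives $j=0$.
\end{proof}

The function $\Psi$ is strictly concave on $[0,a]$. The equations \eqref{EL} at vertices $1$ and $2$, and the ordering of $g$, say that
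\begin{equation}\label{cycle}
\Psi(a)=b,\qquad\Psi(b)=a,\qquad\sigma(a)\leq b\leq a .
\end{equation}
In particular, $\Psi>0$ on $(0,a]$. Our goal is to show that $b=\sigma(a)$, which means that $g$ is radial.

Put $\lambda(\tau)=\log[\Psi(\tau)/\tau]$. This function has a strictly negative derivative, because
\begin{equation}\label{lamder}
-\tau\,(\ee^{\lambda(\tau)})'=\Psi(\tau)/\tau-\Psi'(\tau)=2\varrho+d\,[\sigma'(\tau)-\sigma(\tau)/\tau]\geq2\varrho .
\end{equation}
For $\tau\in(0,a]$ and $r\geq0$, write $\tau_r=\sigma^r(\tau)$, $\tau_{-1}=\Psi(\tau)$ and
\[
\lambda_r=\lambda_r(\tau)=\lambda(\tau_r)=\log(\tau_{r-1}/\tau_r).
\]
Then $\lambda_r$ increases strictly to $\infty$, $\lambda_1>0$, and
\begin{equation}\label{rec}
\ee^{\lambda_r}+d\,\ee^{-\lambda_{r+1}}=-2\varrho\log\tau_r,\qquad r\geq0 .
\end{equation}
So $z_r=-\log\tau_r$ satisfies $z_r-z_{r-1}=\log(2\varrho z_r)+o(1)$. The increments of $z_r/\log z_r$ therefore tend to $1$, and
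\begin{equation}\label{decay}
-\log\tau_r\sim r\log r,\qquad r\to\infty .
\end{equation}
Finally, by the monotonicity of $\lambda$ and \eqref{cycle},
\begin{equation}\label{sum}
\lambda_0(\tau)+\lambda_1(\tau)\geq\lambda_0(a)+\lambda_1(a)=\log[b/\sigma(a)]\geq0 .
\end{equation}

\subsection{A contraction property}\label{ss:contr}

Put $x_r=\ee^{\lambda_r/3}$. Define $S$ on $[x_*,\infty)$, with $x_*=\ee^{\lambda(a)/3}$, by $S(x_0(\tau))=x_1(\tau)$. Then $S$ is continuous, it is $C^1$ on $(x_*,\infty)$ with $S'>0$, and $x_{r+1}=S(x_r)>x_r$.

\begin{lemma}{\bf [Contraction]}\label{l:contr}
$S'<1$ on $(x_*,\infty)$.
\end{lemma}

\begin{proof}
{\bf 1.} Put $P_r=(x_r^3-x_{r-1}^3)/(2\varrho)>0$. Subtracting consecutive equations in \eqref{rec}, we get, for $r\geq1$,
\begin{equation}\label{P}
P_r=\lambda_r+\frac d{2\varrho}(x_r^{-3}-x_{r+1}^{-3})=\lambda_r+d\,\ee^{-\lambda_r-\lambda_{r+1}}P_{r+1}.
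\end{equation}
Differentiate the first equality for $r=1$ with respect to $x_1$. This gives
\begin{equation}\label{Sder}
x_1x_0^2\Big(\frac1{S'(x_0)}-1\Big)=2\varrho(\Theta-1)+d\,x_1x_2^{-4}\,[1-S'(x_1)],
\end{equation}
where $2\varrho\Theta=x_1(x_1^2-x_0^2)+dx_1(x_1^{-4}-x_2^{-4})$. In terms of $q=x_0/x_1<1$ and $s=x_1/x_2<1$,
\begin{equation}\label{Theta}
\begin{aligned}
\Theta&=\Big(1-\frac{q^2}{1+q+q^2}\Big)P_1+\Big(1+\frac{s^3}{1+s+s^2}\Big)(P_1-\lambda_1)\\
&\geq\Big(1-\frac q3\Big)\lambda_1+\Big(2-\frac q3+\frac{s^3}3\Big)(P_1-\lambda_1)>\frac23\lambda_1 .
\end{aligned}
\end{equation}

\step{2} As $\tau\downarrow0$, the expression in \eqref{lamder} tends to $2\varrho$, and hence $\tau\sigma'(\tau)/\sigma(\tau)=\Psi(\tau_1)/[\tau_1\Psi'(\tau_1)]\to1$. It follows that $\dd(x_1^3)/\dd(x_0^3)\to1$, so $S'(x_0)=(1+o(1))x_0^2/x_1^2$ stays bounded. By \eqref{Sder}--\eqref{Theta}, $S'(x_0)<1$ for all large $x_0$.

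Suppose that the lemma is false, and let $x_0$ be the largest point with $S'(x_0)\geq1$. Then $S'\leq1$ on $[x_0,\infty)$, so that
\begin{equation}\label{concave}
x_{r+1}\leq2x_r-x_{r-1},\qquad r\geq1 .
\end{equation}
We will show that $\Theta>1$, which contradicts \eqref{Sder}. By \eqref{Theta} we may assume that $\lambda_1\leq\frac32$.

\step{3} We claim that $P_r\geq\frac12$ for all $r\geq2$. This holds for large $r$, since $P_r\geq\lambda_r$. For $r\geq2$, \eqref{concave} gives $x_{r+1}\leq2x_r-1\leq x_r^2$, i.e., $\lambda_{r+1}\leq2\lambda_r$. So if $P_{r+1}\geq\frac12$, then by \eqref{P} and $d\geq2$,
\[
P_r\geq\lambda_r+\ee^{-3\lambda_r}\geq\tfrac13(1+\log3)>\tfrac12 .
\]
The claim follows by downward induction. Hence
\[
P_1-\lambda_1\geq2\ee^{-\lambda_1}m(\lambda_2),\qquad m(u)=\ee^{-u}\max\{u,\tfrac12\}.
\]
Put $y=1/s\geq1+\frac13(\lambda_2-\lambda_1)$. By \eqref{concave}, $q\leq2-y$. Also $y+y^{-3}\geq4\cdot3^{-3/4}>\frac74$. So \eqref{Theta} yields
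\begin{equation}\label{Theta2}
\Theta\geq\tfrac19\lambda_1(6+\lambda_2-\lambda_1)+\tfrac{23}6\,m(\lambda_2)\,\ee^{-\lambda_1}.
\end{equation}

\step{4} If $\lambda_2\leq1.8$, then $m(\lambda_2)\geq\min\{m(\frac12),m(1.8)\}>0.297$, and so
\[
\Theta\geq\tfrac23\lambda_1+1.13\,\ee^{-\lambda_1}\geq\tfrac23(1+\log1.695)>1 .
\]
If $\lambda_2\geq1.8$, then we use that $x_2\leq2x_1-1/x_1$, by \eqref{sum} and \eqref{concave}. This gives the second column of the following table. The third column holds because $m$ decreases on $[1,\infty)$.
\[
\begin{array}{c|c|c|c}
\lambda_2\in&\lambda_1\geq&\frac{23}6m(\lambda_2)\geq&\Theta\geq\\\hline
{[1.8,\,2.2]}&0.75&0.93&1.02\\
{[2.2,\,2.7]}&1&0.69&1.05\\
{[2.7,\,\infty)}&1.25&0&1.03
\end{array}
\]
To get the last column, insert into \eqref{Theta2} the lower bounds for $\lambda_2$ and $m(\lambda_2)$. The resulting expression increases in $\lambda_1\in[\frac34,\frac32]$, since its derivative is at least $\frac{4.8}9-0.93\,\ee^{-3/4}>0$. So we may evaluate it at the lower bound for $\lambda_1$. In all cases $\Theta>1$.
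\end{proof}

\subsection{Radial symmetry}\label{ss:rad}

\begin{lemma}{\bf [Averages]}\label{l:av}
Let $u_0<u_1<u_2<u_3$ satisfy $\ee^{u_3/3}-\ee^{u_2/3}\leq\ee^{u_1/3}-\ee^{u_0/3}$. Let $\alpha,\beta$ be the averages of $\ee^u,\ee^{-u}$ over $[u_1,u_2]$, and let $\tilde\alpha,\tilde\beta$ be their averages over $[u_0,u_1]\cup[u_2,u_3]$. Then
\[
\tilde\alpha\leq\alpha,\qquad\tilde\beta\geq\tfrac12(\ee^{-u_1}+\ee^{-u_2})>\beta .
\]
\end{lemma}

\begin{proof}
We must show that $\ee^u-\alpha$ has a non-positive integral over $[u_0,u_3]$. The integrand is negative on $[u_0,u_1]$. So we may increase $u_0$ until the hypothesis becomes an equality. In the variable $x=\ee^{u/3}$, the intervals $[u_1,u_2]$ and $[u_0,u_3]$ then have the same midpoint $c$. The average of $\ee^u$ with respect to $\dd u$ over $\{|x-c|\leq\kappa c\}$ equals $c^3(\kappa+\frac13\kappa^3)/\mathrm{artanh}\,\kappa$. This decreases in $\kappa\in(0,1)$, because
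\[
\frac{\mathrm{artanh}\,\kappa}{\kappa+\frac13\kappa^3}=1+\sum_{j\geq2}\frac{\kappa^{2j}}{(2j+1)(1+\frac13\kappa^2)} .
\]
Hence $\tilde\alpha\leq\alpha$.

The hypothesis implies $u_3-u_2\leq u_1-u_0$. So the barycentre of $[u_0,u_1]\cup[u_2,u_3]$ is at most $\frac12(u_1+u_2)$. The chord of $\ee^{-u}$ through $u_1$ and $u_2$ is decreasing. It lies below $\ee^{-u}$ outside $[u_1,u_2]$ and strictly above it inside. This proves the second claim.
\end{proof}

\begin{proposition}{\bf [The minimiser is centred at a vertex]}\label{p:rad}
$b=\sigma(a)$.
\end{proposition}

\begin{proof}
{\bf 1.} Take $\tau\in(\sigma(a),a)$, and write $a_r$ for the orbit of $a$, with $a_{-1}=\Psi(a)$. The intervals
\[
K_r=[\lambda_r(a),\lambda_r(\tau)],\qquad M_r=[\lambda_r(\tau),\lambda_{r+1}(a)],\qquad r\geq0,
\]
are non-degenerate and adjacent in the order $K_0,M_0,K_1,M_1,\dots$. In the variable $\ee^{u/3}$, the map $S$ sends $K_r$ to $K_{r+1}$ and $M_r$ to $M_{r+1}$. By Lemma~\ref{l:contr}, the lengths $|K_r|$ and $|M_r|$ are non-increasing, and Lemma~\ref{l:av} applies to $K_r,M_r,K_{r+1}$. Call the resulting averages $\alpha_r,\beta_r,\tilde\alpha_r,\tilde\beta_r$.

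For $r\geq0$ define
\[
w_r=\log\frac{\tau_{r-1}}{a_r},\qquad v_r=\log\frac{a_{r-1}a_r}{\tau_{r-1}\tau_r}.
\]
Both are positive for $r\geq1$. Their increments are
\[
\nabla w_r:=w_{r+1}-w_r=|M_r|,\qquad\nabla v_r=|K_r|+|K_{r+1}| .
\]
Taking differences of the equations \eqref{rec} for the two orbits, we find, for $r\geq1$,
\[
\alpha_{r-1}\nabla w_{r-1}-d\beta_r\nabla w_r=2\varrho w_r,\qquad
\tilde\alpha_{r-1}\nabla v_{r-1}-d\tilde\beta_r\nabla v_r=2\varrho v_r .
\]
Multiply the first equation by $v_r$ and the second by $w_r$, subtract, and use $\tilde\alpha_{r-1}\leq\alpha_{r-1}$. For the Wronskian $\cW_r=v_rw_{r+1}-w_rv_{r+1}$ this gives
\[
d\beta_r\cW_r\geq\alpha_{r-1}\cW_{r-1}+d(\tilde\beta_r-\beta_r)\,w_r\nabla v_r,\qquad r\geq1 .
\]
The last term is positive, and $\alpha_{r-1}/\beta_r\to\infty$. If $\cW_1$ were positive, then $\cW_r$ would grow superexponentially. But $v_r,w_r=O(r)$. Hence $\cW_1\leq0$, and the case $r=1$ gives
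\begin{equation}\label{Wr}
\alpha_0(v_0w_1-w_0v_1)\leq-d(\tilde\beta_1-\beta_1)\,w_1\nabla v_1<0 .
\end{equation}

\step{2} Suppose that $\sigma(a)<b<a$, and take $\tau=b$. By \eqref{cycle}, $v_0=w_0=0$. This contradicts \eqref{Wr}.

\step{3} Suppose that $b=a$. Then $\Psi(a_1)=a=\Psi(a)$, so $\Psi'(a_1)>0$ by strict concavity. Hence $\sigma$ and $\Psi$ have finite left derivatives at $a$. Let $\tau=a-\delta$ with $\delta\downarrow0$. Then
\[
w_0\to0,\qquad w_1\to\lambda_1(a)>0,\qquad v_1=O(\delta),\qquad v_0/\delta\to[1+\Psi'(a)]/a .
\]
Moreover, $\nabla v_1\geq|K_1|\geq c\delta$ for some $c>0$. By Lemma~\ref{l:av}, $\tilde\beta_1-\beta_1$ stays bounded away from $0$, because $M_1$ converges to a non-degenerate interval. Dividing \eqref{Wr} by $\delta$, we get $1+\Psi'(a)<0$.

Let $j_r=(\sigma^r)'(a)$. Then $j_0=1$, and $\Phi'(a_r)j_r=j_{r-1}+dj_{r+1}$ for $r\geq1$. Define $\phi=j_r$ at distance $r$ from the edge $\{1,2\}$ on the side of vertex $1$, and $\phi=-j_r$ on the side of vertex $2$. Since $\sigma'(a_r)\to0$, $j_r$ decays superexponentially, so $\phi\in\cD$ by \eqref{decay}. By symmetry, $\phi\perp g$. Only vertices $1$ and $2$ contribute to $Q(\phi)$, and
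\[
Q(\phi)=2[\Phi'(a)-d\sigma'(a)+1]=2[\Psi'(a)+1]<0 .
\]
This contradicts \eqref{second}.
\end{proof}

\subsection{Uniqueness and decay}\label{ss:uniq}

We prove Theorem~\ref{t:var}(a,b). By Proposition~\ref{p:rad}, $g$ takes the value $g_r=\sigma^r(a)$ at distance $r$ from vertex $1$. These values are strictly decreasing, and \eqref{decay} gives (b).

The iteration \eqref{iter} does not involve the minimiser. So any two ordered minimisers have the same map $\sigma$ on their common domain, and one of them lies below the other. Since both have mass $1$, they coincide. Call this measure $\bar p$, with value $\bar p_r$ at distance $r$.

Let $p$ be any minimiser. Then $p^*=\bar p$ and $I(p)=I(\bar p)$, so the integrands in \eqref{layer} for $p$ and $\bar p$ agree almost everywhere. The set $A_r=\{p\geq\bar p_r\}$ has the cardinality of a ball of radius $r$, and equality of the integrands gives $\partial(A_r,A_{r+1})=0$. Write $A_0=\{x_0\}$. By induction, $A_r$ contains the ball of radius $r$ around $x_0$, and hence equals it. This proves (a).

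\subsection{Analyticity}\label{ss:an}

We prove Theorem~\ref{t:var}(c). By \eqref{compact} and uniqueness, each $g_r$ is continuous in $\varrho$. Fix $\varrho_0$ and a large $N$. At $\varrho_0$, put $z_0=-\log g_N$ and $\mu_r=\log(g_{N+r-1}/g_{N+r})$ for $r\geq1$. Then $\mu_r\geq\mu_1$, and $\mu_1\to\infty$ as $N\to\infty$.

\step{1} \emph{The tail.} For $\eta\in\ell^\infty(\N;\mathbb C)$ and $(z,\varrho)\in\mathbb C^2$, consider the equations
\[
\ee^{\eta_r}-\ee^{-\mu_r}\Big[2\varrho\Big(z+\sum_{j=1}^r(\mu_j+\eta_j)\Big)-d\,\ee^{-\mu_{r+1}-\eta_{r+1}}\Big]=0,\qquad r\geq1 .
\]
By \eqref{rec}, they hold at $(0,z_0,\varrho_0)$, and $2\varrho_0r\mu_1\leq2\varrho_0\sum_{j\leq r}\mu_j\leq(d+1)\ee^{\mu_r}$. So the left-hand side is a holomorphic map into $\ell^\infty$. Its derivative in $\eta$ at this point differs from the identity by an operator of norm at most $(d+1)/\mu_1+d\ee^{-\mu_1}<1$. The implicit function theorem gives a holomorphic solution $\eta(z,\varrho)$ near $(z_0,\varrho_0)$, real for real arguments, with $\|\eta\|_\infty\leq1$.

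Put $t_{N+r}=\exp[-z-\sum_{j\leq r}(\mu_j+\eta_j)]$ for $r\geq0$. Then
\begin{equation}\label{trec}
t_{r-1}+d\,t_{r+1}=\Phi(t_r)
\end{equation}
for $r>N$. Use \eqref{trec} for $r=N,\dots,1$ to define holomorphic functions $t_{N-1},\dots,t_0$.

For real $(z,\varrho)$ near $(z_0,\varrho_0)$, all $t_r$ with $r\geq N$ lie in the interval where $\Phi'\geq d+2$. A solution of \eqref{trec} for $r>N$ with values in this interval is determined by $t_N$. Indeed, the supremum $\delta$ of the difference of two such solutions satisfies $(d+2)\delta\leq(d+1)\delta$. Hence, for $\varrho$ near $\varrho_0$,
\[
g_r(\varrho)=t_r(z(\varrho),\varrho),\qquad z(\varrho)=-\log g_N(\varrho).
\]
For the same reason, at $\varrho=\varrho_0$ we have $t_{r-1}=\Psi(t_r)$ for all $r\geq1$ and all real $z$ near $z_0$.

\step{2} \emph{The root.} The remaining equation in \eqref{EL} is $\Phi(t_0)-(d+1)t_1=0$. Its derivative in $z$ at $(z_0,\varrho_0)$ equals
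\[
[\Phi'(a)\Psi'(b)-(d+1)]\,\partial_zt_1,\qquad\partial_zt_1=-g_N\prod_{r=2}^N\Psi'(g_r)\neq0 .
\]
The function $\Psi$ increases on $[0,\sigma(a)]=[0,b]$. By strict concavity,
\[
0\leq\Psi'(b)<\Psi(b)/b=a/b,\qquad\Phi'(a)<\Phi(a)/a=(d+1)b/a .
\]
So the derivative is non-zero, and the continuous function $z(\varrho)$ is analytic near $\varrho_0$.

Finally, $|t_{N+r}|\leq C\ee^{-(\mu_1-1)r}$. So the series $\|g\|_2^2=t_0^2+(d+1)\sum_{r\geq1}d^{r-1}t_r^2$ converges uniformly in a complex neighbourhood of $\varrho_0$. By \eqref{EL}, $\chi$ is analytic at $\varrho_0$. \qed

\end{document}
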